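\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\Vr}{\mathcal V^r}
\newcommand{\eps}{\varepsilon}
\newcommand{\ein}{\varepsilon_{\rm in}}
\newcommand{\dt}{\Delta t}

\title{Long time error analysis of proper orthogonal decomposition methods for incompressible flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether a proper orthogonal decomposition (POD) model of the Navier--Stokes equations, trained on a finite time interval, can remain accurate for all times without further data. For the Galerkin method the answer is no. In a bounded plane domain, near every stable steady flow that violates the energy stability criterion, there is a stable periodic flow whose centered POD models diverge exponentially for every number of modes. For a least-squares method on time windows, with a weakly imposed initial condition, the answer is yes. Near an exponentially attracting set, with arbitrary dynamics on it, the distance from the fully discrete reduced solution to the set is bounded, uniformly in time, by the approximation error of the reduced space plus the discretization error. In two dimensions the constant depends on the viscosity only through the regularity and the attraction constants of the flow, and one linear least-squares problem per window is enough. For an arbitrary regular attractor in two dimensions, the reduced solutions stay forever in a prescribed neighborhood of it, and their statistics converge to invariant measures of the Navier--Stokes equations.
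\end{abstract}

\section{Introduction}

A reduced order model (ROM) approximates a flow in a small space built from solutions of a full order method (FOM), most often by the proper orthogonal decomposition (POD) of a set of snapshots. Since snapshots are expensive, one wants to run the model well beyond the time interval on which they were collected. This paper is about the error in that regime, for the Navier--Stokes equations
\begin{equation}\label{NS}
\partial_t u-\nu\Delta u+(u\cdot\nabla)u+\nabla p=f,\qquad \nabla\cdot u=0\qquad\text{in }(0,\infty)\times\Omega,
\end{equation}
where $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, and the boundary conditions are no-slip or periodic.

Novo and Rubino \cite{NR} proved error bounds free of inverse powers of $\nu$ for two stabilized Galerkin POD methods. As in the analysis of Kunisch and Volkwein \cite{KV}, the bounds hold on the interval covered by the snapshots and grow exponentially with its length. The experiments in \cite{NR} go much further: a basis computed from one period of vortex shedding is used for forty-five periods. With a fixed grad-div parameter the energy drifts away, and the authors correct this by tuning the parameter against the stored FOM energy. Their theory covers neither the drift nor the correction. Later work has given sharper bounds that are pointwise in time \cite{Koc,ES,GJN}, still on bounded intervals; see the survey \cite{BI}. Bounds that are uniform in time are known for data assimilation schemes \cite{Zer,GNR,LXF}, but these must be fed with measurements of the true flow at all times. Energy and trapping region arguments \cite{SN,Gok} keep a ROM bounded, which does not make it accurate.

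The drift is an old observation \cite{SK}. Low dimensional examples show that a projection can turn a stable cycle into an unstable one \cite{Rem,Noack}. Whether the cause in actual flows is the truncation of the POD expansion or the Galerkin projection has been debated on numerical grounds \cite{GFY}, and many remedies have been proposed \cite{SK,Noack,Fick,CBA}. This leaves two questions. Does the Galerkin POD method converge uniformly in time, as modes are added, when the flow is stable? If not, is there a method that does, using only the same reduced space and the equations?

In the first part of the paper we answer the first question in the negative (Theorem~\ref{th:fail}). We construct stable periodic solutions of \eqref{NS} for which the Galerkin method fails for every number of modes, although the snapshots and the initial condition are exact and the POD eigenvalues decay as fast as we please. The construction works as soon as the energy stability limit is exceeded. In one example the periodic flow attracts every solution of \eqref{NS}.

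In the second part, which contains the main result, we answer the second question in the affirmative. The method minimizes the FOM residual over successive time windows. Consecutive windows are linked by a small penalty instead of by continuity. We prove that it follows any exponentially attracting set of \eqref{NS} for all times (Theorem~\ref{th:exp}). For a stable limit cycle $\Gamma$, and snapshots from one period plus one window, this gives
\begin{equation}\label{intro}
\sup_{n\ge0}\ \dist(u_r^n,\Gamma)\le C\bigl(\Lambda_r^{1/2}+h^l+\dt\bigr),
\end{equation}
where $\Lambda_r$ is the POD tail and $h^l+\dt$ is the order of the FOM (Theorem~\ref{th:per}). The phase error grows at most linearly, and long time averages have the accuracy \eqref{intro}. In two dimensions we also treat attractors with no rate of attraction, among them the global attractor of a periodic box at any Reynolds number (Theorem~\ref{th:gen}). The stability hypotheses concern \eqref{NS} only, and none is made on the FOM or the ROM. We know of no earlier a priori bound for a POD method that is uniform in time beyond the energy stability limit and uses no online data.

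Residual minimization itself is not new. It is done over one time step in \cite{CBA}. In \cite{CC} it is done over the whole interval, with a space-time basis and constants that grow polynomially in time. The closest method is the windowed least-squares approach of Parish and Carlberg \cite{PC}. They bound the error on a window in terms of the error at its start, but obtain no contraction from one window to the next. We get one by borrowing from moving horizon estimation \cite{RRM,ABB} the idea of a long window with a small weight on the previous state. Here there are no measurements, and their role is played by the equations that the Galerkin method discards. The transfer of stability from \eqref{NS} to its discretization is in the spirit of Heywood and Rannacher \cite{HR2}.

Section~\ref{sec:pre} fixes the notation and proves two stability results for the FOM. Section~\ref{sec:pod} recalls the POD and estimates the defect of a reduced space. The Galerkin method is studied in Section~\ref{sec:fail} and the least-squares method in Section~\ref{sec:ls}. Section~\ref{sec:per} applies the results to periodic flows, and Section~\ref{sec:con} gives conclusions and limitations.

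\section{Preliminaries and notation}\label{sec:pre}

The domain is a bounded Lipschitz polygon or polyhedron, or a periodic box. In the periodic case all functions have zero mean and $H_0^1$ denotes the periodic subspace of $H^1$. We write $\|\cdot\|_k$ for the $H^k$ norm, $H\subset L^2(\Omega)^d$ and $V\subset H_0^1(\Omega)^d$ for the usual solenoidal spaces, and $P$ for the orthogonal projector onto $H$. Distances are taken in $L^2$. We assume $0<\nu\le1$ and fix a grad-div parameter $\mu>0$. Unless stated otherwise, $C$ and $c$ are positive constants independent of $\nu$, $h$, $\dt$, the reduced space and the time index.

Let $(X_h,Q_h)$ be the Taylor--Hood pair of degrees $(l,l-1)$, $l\ge2$, on shape-regular quasi-uniform meshes for which the inf-sup condition holds uniformly. Let $V_h\subset X_h$ be the discretely divergence-free subspace. We set
\begin{gather*}
a(v,\phi)=\nu(\nabla v,\nabla\phi)+\mu(\nabla\cdot v,\nabla\cdot\phi),\qquad \|v\|_a^2=\|v\|_0^2+a(v,v),\\
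b(v,w,\phi)=((v\cdot\nabla)w,\phi)+\tfrac12((\nabla\cdot v)w,\phi),
\end{gather*}
so that $b(v,w,\phi)=-b(v,\phi,w)$. Let $t_n=n\dt$ and $Dv^n=(v^n-v^{n-1})/\dt$. The residual of a sequence $v=(v^n)_{m\le n\le m'}$ in $V_h$ is
\[
\langle R^n(v),\phi\rangle=(Dv^n,\phi)+a(v^n,\phi)+b(v^n,v^n,\phi)-(f(t_n),\phi).
\]
The FOM is the equation $R^n(u_h)=0$ on $V_h$, which is the inf-sup stable scheme of \cite{NR}. By Brouwer's theorem each step has a solution, also when a given functional is put on the right-hand side. For sequences of functions and of functionals we use the norms
\[
\|v\|_Y^2=\max_{m\le n\le m'}\|v^n\|_0^2+\sum_{n=m+1}^{m'}\dt\|v^n\|_a^2,\qquad
\|G\|_*^2=\sum_{n=m+1}^{m'}\dt\sup_{\phi\in V_h}\frac{\langle G^n,\phi\rangle^2}{\|\phi\|_a^2}.
\]
We fix a length $T=N\dt\ge1$. The $i$-th \emph{window} is the interval $[t_m,t_{m+N}]$ with $m=iN$.

The flows to be approximated form a nonempty set $\cU$ of solutions of \eqref{NS} on $[0,\infty)$, all with the same $\nu$ and $f$. We put $\cA(t)=\{u(t):u\in\cU\}$ and make two hypotheses.
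\begin{itemize}
\item[(H1)] The sets $\cA(t)$ are closed in $L^2$, and for all $u\in\cU$ and $t\ge0$
\[
\|u\|_{l+1}+\|\partial_tu\|_{l+1}+\|\partial_{tt}u\|_0+\|p\|_l\le M_0.
\]
\item[(H2)] There are $\rho_0>0$ and a function $\beta$ such that every Leray--Hopf solution $\tilde u$ starting at a time $t'$ with $\dist(\tilde u(t'),\cA(t'))\le\delta\le\rho_0$ satisfies
\[
\dist(\tilde u(t'+t),\cA(t'+t))\le\beta(\delta,t),\qquad t\ge0.
\]
Here $\beta(\delta,t)$ is nonincreasing in $t$ and tends to $0$ as $t\to\infty$, and $\delta\le\beta(\delta,0)\to0$ as $\delta\to0$.
\end{itemize}
Constants may depend on $M_0$. By (H1) the sets $\cA(t)$ are compact. We call $\cU$ \emph{exponentially attracting} if $\beta(\delta,t)=K\delta e^{-\alpha t}$ with $\alpha>0$.

One example is a single exponentially stable solution. If $f$ is steady and $\cA$ is an invariant set, we take for $\cU$ all solutions that start in $\cA$, and then $\cA(t)=\cA$. In two dimensions, a limit cycle whose nontrivial Floquet multipliers lie inside the unit circle is exponentially attracting \cite[Section~8.2]{Henry}. In a two dimensional periodic box with a smooth steady force, the global attractor satisfies (H1) and (H2) for every $\nu$ \cite{Temam}. Nothing is assumed about the dynamics inside $\cA$.

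Let $\Pi_h$ be the $H_0^1$-orthogonal projector onto $V_h$, and for $u\in\cU$ let $s^n=\Pi_hu(t_n)$. The inf-sup condition gives $\|\phi-\Pi_h\phi\|_1\le Ch^l\|\phi\|_{l+1}$ for $\phi\in V\cap H^{l+1}$. Comparing with the Lagrange interpolant and using an inverse inequality, we get $\|s^n\|_{W^{1,\infty}}\le C$. For $\phi\in X_h$, and with $u$ and $p$ evaluated at $t_n$,
\begin{multline}\label{consid}
\langle R^n(s),\phi\rangle-(p,\nabla\cdot\phi)=(Ds^n-\partial_tu,\phi)+a(s^n-u,\phi)\\+b(s^n-u,s^n,\phi)+b(u,s^n-u,\phi).
\end{multline}
The right-hand side is at most $C(h^l+\dt)\|\phi\|_a$. If $\phi\in V_h$ we may subtract any element of $Q_h$ from $p$, so that $|(p,\nabla\cdot\phi)|\le C\mu^{-1/2}h^l\|\phi\|_a$. Hence there is $\eps_h=C(h^l+\dt)$ such that
\begin{equation}\label{cons}
\|u(t)-s^n\|_1\le\eps_h\ \text{ for }|t-t_n|\le\dt,\qquad \|R(s)\|_*\le(t_{m'}-t_m)^{1/2}\eps_h.
\end{equation}

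The first lemma is the grad-div energy estimate of \cite{FGJN}, extended to a perturbed base flow. We assume from now on that $\dt\le c$.

\begin{lemma}\label{le:en}
There are $c_0\in(0,1]$ and, for each $\tau>0$, a constant $C_\tau\ge1$ with the following property. Let $u\in\cU$, $t_{m'}-t_m\le\tau$ and $v=s+e$, where either $e=0$, or $d=2$ and $\|e\|_Y\le c_0\nu$. If a sequence $z$ in $V_h$ satisfies
\begin{equation}\label{test}
(Dz^n,z^n)+a(z^n,z^n)+b(z^n,v^n,z^n)=\langle G^n,z^n\rangle,\qquad m<n\le m',
\end{equation}
then $\|z\|_Y\le C_\tau(\|z^m\|_0+\|G\|_*)$. In particular, for every sequence $w$ in $V_h$,
\begin{equation}\label{stab}
\|w-v\|_Y\le C_\tau\bigl(\|w^m-v^m\|_0+\|R(w)-R(v)\|_*\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We omit the index $n$. Since $s$ is bounded in $W^{1,\infty}$,
\[
|b(z,s,z)|\le C\|z\|_0^2+\tfrac\mu4\|\nabla\cdot z\|_0^2.
\]
If $d=2$, the inequalities of Ladyzhenskaya and Young and the bound $\|e\|_0\le\nu$ give
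\begin{align*}
|b(z,e,z)|&\le C\|z\|_0\|\nabla z\|_0\|\nabla e\|_0+C\|\nabla z\|_0^{3/2}\bigl(\|z\|_0\|e\|_0\|\nabla e\|_0\bigr)^{1/2}\\
&\le\tfrac\nu4\|\nabla z\|_0^2+k_n\|z\|_0^2,\qquad k_n=C\nu^{-1}\|\nabla e^n\|_0^2.
\end{align*}
We choose $c_0$ so that $\sum_n\dt\,k_n\le Cc_0^2\le1/8$. Let $g_n$ be the dual norm of $G^n$. From \eqref{test},
\[
\|z^n\|_0^2-\|z^{n-1}\|_0^2+\dt\|z^n\|_a^2\le2\dt(C+k_n)\|z^n\|_0^2+2\dt\,g_n^2.
\]
As $2\dt(C+k_n)\le1/2$, the discrete Gronwall lemma \cite[Lemma~5.1]{HR4} proves the first claim. For $z=w-v$ we have $b(w,w,z)-b(v,v,z)=b(z,v,z)$, so \eqref{test} holds with $G=R(w)-R(v)$.
\end{proof}

\subsection{Attraction for approximate solutions of the FOM}

The next lemma transfers (H2) to sequences with a small residual. It is important that the term $\sigma\delta$ is a small multiple of the initial distance, however small that distance is.

\begin{lemma}\label{le:att}
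There is $C_*\ge1$, independent of $\nu$, with the following property. For each $T\ge1$ and $\sigma\in(0,1]$ there is $h_0\in(0,\sigma]$, which may depend on $\nu$, such that the following holds for $h,\dt\le h_0$. Let $0<\delta\le\rho_0$, and if $d=3$ let also $\delta\le h_0$. If $u\in\cU$ and a sequence $v$ in $V_h$ on a window satisfy
\[
\|v^m-s^m\|_0\le\delta,\qquad\|R(v)-R(s)\|_*\le h_0\delta,
\]
then for $m\le n\le m+N$
\begin{equation}\label{att}
\dist(v^n,\cA(t_n))\le C_*\Bigl(\beta\bigl(\delta,(t_n-t_m-1)_+\bigr)+\sigma\delta+\eps_h\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde u$ be a Leray--Hopf solution with $\tilde u(t_m)=u(t_m)+P(v^m-s^m)$. We regard sequences as functions that are constant on each $(t_{n-1},t_n]$. We first show that, for $h_0$ small enough,
\begin{equation}\label{close}
\int_{t_m}^{t_m+T}\|(v-s)-(\tilde u-u)\|_0^2\,dt\le\sigma^2\delta^2.
\end{equation}
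Otherwise there are counterexamples with $h_0=1/k$. We translate $t_m$ to $0$ and put $e_k=(v_k-s_k)/\delta_k$ and $\tilde e_k=(\tilde u_k-u_k)/\delta_k$. Both are bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H_0^1)$, the first by \eqref{stab} and the second by the usual weak-strong energy estimate.

Along a subsequence, $\delta_k\to\bar\delta$, with $\bar\delta=0$ if $d=3$, and $e_k(0)\rightharpoonup e^0$ in $L^2$. By (H1) and the Arzel\`a--Ascoli theorem we may also assume $u_k\to\bar u$ in $C([0,T];W^{1,\infty})$. Then $s_k\to\bar u$ in $L^\infty(0,T;H^1\cap L^\infty)$.

Let $\phi$ be smooth and solenoidal, with compact support in the no-slip case. The functions $\phi_k=\Pi_h\phi$ are bounded in $W^{1,\infty}$ and converge to $\phi$ in $H^1\cap L^\infty$. We have
\[
(De_k,\phi_k)+a(e_k,\phi_k)+b(s_k,e_k,\phi_k)+b(e_k,s_k,\phi_k)+\delta_kb(e_k,e_k,\phi_k)=\langle G_k,\phi_k\rangle,
\]
with $\|G_k\|_*\le1/k$. Since $|b(e_k,e_k,\phi_k)|\le C\|e_k\|_0\|\nabla e_k\|_0$, all terms after the first are bounded in $L^2(0,T)$. Thus
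\[
|(e_k(t)-e_k(t'),\phi_k)|\le C_\phi(|t-t'|+\dt)^{1/2},
\]
and a subsequence of $(e_k(\cdot),\phi)$ converges uniformly. Moreover, for smooth $q$ and its interpolant $q_h$ in the pressure space, $(e_k,\nabla q)=(e_k,\nabla(q-q_h))\to0$.

By the Helmholtz decomposition and a diagonal argument, $e_k(t)\rightharpoonup e(t)\in H$ in $L^2$ for every $t$, and $e(0)=Pe^0$. For each $\eta>0$ there is a finite rank projector $\Pi$ in $L^2$ with $\|z\|_0\le\|\Pi z\|_0+\eta\|\nabla z\|_0$ on $H_0^1$. Therefore $e_k\to e$ strongly in $L^2(0,T;L^2)$, and weakly in $L^2(0,T;H_0^1)$. We can now pass to the limit. The function $e\in L^\infty(0,T;H)\cap L^2(0,T;V)$ is a weak solution of
\[
\partial_te+P\bigl(-\nu\Delta e+(\bar u\cdot\nabla)e+(e\cdot\nabla)\bar u+\bar\delta(e\cdot\nabla)e\bigr)=0,\qquad e(0)=Pe^0.
\]
This solution is unique, because either $d=2$ or the equation is linear. The same argument applies to $\tilde e_k$, whose initial values $Pe_k(0)$ converge weakly to $Pe^0$. So $e_k-\tilde e_k\to0$ in $L^2(0,T;L^2)$, a contradiction. This proves \eqref{close}.

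If $t_n-t_m\le1$, then \eqref{att} follows from \eqref{stab} with $\tau=1$ and from $\beta(\delta,0)\ge\delta$. Otherwise, by \eqref{close}, there is $t^*\in(t_n-1,t_n]$ at which the integrand is at most $\sigma^2\delta^2$. Let $t^*\in(t_{j-1},t_j]$. By (H2) there is $u'\in\cU$ with $\|\tilde u(t^*)-u'(t^*)\|_0\le\beta(\delta,t_n-t_m-1)$. Let $s'=\Pi_hu'$. By \eqref{cons},
\[
\|v^j-s'^j\|_0\le\sigma\delta+\beta(\delta,t_n-t_m-1)+2\eps_h.
\]
On $[t_j,t_n]$, which has length at most one, $\|R(v)-R(s')\|_*\le\sigma\delta+2\eps_h$. We apply \eqref{stab} on this interval to $v$ and $s'$, and obtain \eqref{att}.
\end{proof}

\section{Proper orthogonal decomposition}\label{sec:pod}

Let $u_h^0,\dots,u_h^M$ be a run of the FOM. Following \cite{ES,GJN}, we use the snapshots $y_0=u_h^0$ and $y_j=\sqrt{\dt}\,Du_h^j$, $1\le j\le M$. Let $\lambda_1\ge\lambda_2\ge\dots$ be the positive eigenvalues of their Gram matrix, in either the $L^2$ or the $H_0^1$ inner product, and let $\varphi_k$ be the orthonormal POD modes. Let $\Vr$ be the span of the first $r$ modes and $P_r$ the orthogonal projector onto it. Then \cite{Singler}
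\[
\sum_{j=0}^M\|\nabla(y_j-P_ry_j)\|_0^2=\Lambda_r:=\sum_{k>r}\lambda_k\|\nabla\varphi_k\|_0^2.
\]
For the $H_0^1$ inner product, $\Lambda_r=\sum_{k>r}\lambda_k$. With $\eta^j=u_h^j-P_ru_h^j$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{tail}
\max_j\|\nabla\eta^j\|_0^2\le(1+t_M)\Lambda_r,\qquad\sum_{j=1}^M\dt\|\nabla D\eta^j\|_0^2\le\Lambda_r.
\end{equation}

\subsection{A priori bounds for the defect of a reduced space}

The analysis in Section~\ref{sec:ls} applies to any subspace $\Vr\subset V_h$, for instance one trained with other values of $\nu$ and $f$. The subspace enters only through its \emph{defect}
\begin{equation}\label{defect}
\eps_r=\sup_{u\in\cU}\ \sup_{m=0,N,2N,\dots}\ \min_{\hat v\in(\Vr)^{N+1}}\bigl(\|\hat v^m-u(t_m)\|_0+\|R(\hat v)\|_*\bigr),
\end{equation}
where $\hat v$ is a sequence on the window that starts at $t_m$. The minimum exists, since the expression is coercive by \eqref{stab}. Note that $\eps_r$ concerns one window at a time.

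We bound $\eps_r$ in two ways. Let $\Pi_r$ be the $H_0^1$-orthogonal projector onto $\Vr$, and put
\[
\mathcal E_r=\sup_{u\in\cU,\ t\ge0}\bigl(\|\nabla(I-\Pi_r)u(t)\|_0+\|\nabla(I-\Pi_r)\partial_tu(t)\|_0\bigr).
\]
We say that the training run is \emph{$\varrho$-dense} if, for every $u\in\cU$ and every window, there is $j\le M-N$ with $\|u_h^j-u(t_m)\|_0\le\varrho$ and $f(t_{j+k})=f(t_{m+k})$ for $1\le k\le N$.

\begin{lemma}\label{le:def}
The following bounds hold with constants that depend on $T$.
\begin{itemize}
\item[(i)] For any subspace with $\mathcal E_r\le c\nu$, we have $\eps_r\le C(\mathcal E_r+\eps_h)$.
\item[(ii)] Let $\Vr$ be the POD space of a $\varrho$-dense run, and let $E_r=((1+t_M)\Lambda_r)^{1/2}$. If $E_r+\varrho+\eps_h\le c\nu$, then $\eps_r\le\varrho+CE_r$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w=s+e$ and $\eta$ be sequences on a window such that $\|e\|_Y\le\nu$ and
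\[
E:=\max_n\|\nabla\eta^n\|_0+\Bigl(\sum_n\dt\|D\eta^n\|_0^2\Bigr)^{1/2}\le\nu.
\]
The difference $R(w)-R(w-\eta)$, applied to $\phi$, equals
\[
(D\eta,\phi)+a(\eta,\phi)+b(s,\eta,\phi)+b(\eta,s,\phi)+b(e,\eta,\phi)+b(\eta,e-\eta,\phi).
\]
The first four terms are at most $C(\|D\eta\|_0+\|\nabla\eta\|_0)\|\phi\|_a$. For the last two we use $|b(x,y,\phi)|\le C\nu^{-1/2}\|\nabla x\|_0\|\nabla y\|_0\|\phi\|_a$. This gives
\begin{equation}\label{Rdiff}
\|R(w)-R(w-\eta)\|_*\le CE+C\nu^{-1/2}E\bigl(\nu^{-1/2}\|e\|_Y+E\bigr)\le CE.
\end{equation}

For (i) we take $w=s$ and $\hat v=\Pi_rs=s-\eta$. Then $\eta^n=\Pi_h(I-\Pi_r)u(t_n)$, so $E\le C\mathcal E_r$, and the claim follows from \eqref{Rdiff} and \eqref{cons}.

For (ii) we take $w^{m+k}=u_h^{j+k}$ and $\hat v=P_rw=w-\eta$. Then $R(w)=0$, and \eqref{stab} gives $\|w-s\|_Y\le C(\varrho+\eps_h)\le\nu$. By \eqref{tail}, $E\le CE_r$, and we apply \eqref{Rdiff} again.
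\end{proof}

\section{A Galerkin POD method that fails for every number of modes}\label{sec:fail}

In this section $d=2$. To rule out every other source of error, we use exact snapshots and continuous time. Given a $2\pi$-periodic solution $u$, we take its POD in $L^2$ over one period. The Galerkin model is
\begin{equation}\label{gal}
(\partial_tu_r,\varphi)+a(u_r,\varphi)+b(u_r,u_r,\varphi)=(f,\varphi)\quad\text{for all retained modes }\varphi.
\end{equation}
In the \emph{uncentered} version, which is analyzed in \cite{NR}, $u_r$ lies in the span of the leading modes of $u$. In the \emph{centered} version, which is used in the experiments of \cite{NR}, $u_r$ is the time mean of $u$ plus a combination of the leading modes of the fluctuation.

Let $U\in V\cap H^2\cap W^{1,\infty}$ be a steady solution with force $f_0$. We assume that there is a smooth $\psi\in V$ that vanishes on some disc $B\subset\Omega$ and satisfies
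\begin{equation}\label{orr}
\nu\|\nabla\psi\|_0^2+b(\psi,U,\psi)<0.
\end{equation}
With no-slip conditions, compactly supported fields are dense in $V$. The assumption then says only that $U$ violates the classical energy stability criterion. For the uncentered version we will also require
\begin{equation}\label{orth}
(\psi,U)=(\nabla\psi,\nabla U)=b(U,U,\psi)=0.
\end{equation}

We build the modes from circular flows. In polar coordinates $(\rho,\vartheta)$ on a disc, these are the fields $z=\zeta(\rho)e_\vartheta$ with $\zeta$ smooth and supported away from the center and the rim. If $z$ and $\tilde z$ are circular flows in the same disc, then
\begin{equation}\label{circ}
b(z,\tilde z,\phi)=b(\phi,z,\tilde z)=0\qquad\text{for all }\phi\in V.
\end{equation}
Indeed, $(z\cdot\nabla)\tilde z=-\zeta\tilde\zeta\rho^{-1}e_\rho$ is a gradient. Also $((\phi\cdot\nabla)z)\cdot\tilde z=(\phi\cdot e_\rho)\zeta'\tilde\zeta$, and the flux of $\phi$ through each circle is zero.

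Take disjoint discs $B_k\subset B$, $k\ge2$. The circular flows in $B_k$ that satisfy the three conditions \eqref{orth} form a space of infinite dimension. On it the Dirichlet form is not a multiple of the $L^2$ inner product. So it contains an $L^2$-orthonormal pair $\varphi_k,\chi_k$ with $(\nabla\varphi_k,\nabla\chi_k)>0$. Let $\varphi_1$ be the $L^2$ normalization of $\psi+\sum_{k\ge2}\xi_k\chi_k$, where the numbers $\xi_k>0$ are small enough for the series to converge in $C^\infty$. The fields $\varphi_k$, $k\ge1$, are orthonormal. Put
\[
\gamma=b(\varphi_1,\varphi_1,U),\qquad\omega=\gamma-\nu\|\nabla\varphi_1\|_0^2,\qquad q_k=\nu(\nabla\varphi_1,\nabla\varphi_k)>0\quad(k\ge2).
\]
By \eqref{orr} we can take the $\xi_k$ so small that $\omega>0$ and $(\sum_kq_k^2)^{1/2}\le\omega/8$. Let $x,x',x''$ be combinations of the $\varphi_k$, with coefficients $x_k$, $x_k'$, $x_k''$. From \eqref{circ} and the disjointness of the supports,
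\begin{equation}\label{tri}
b(x,x',x'')=0,\qquad b(U,x,x')=0,\qquad b(x,x',U)=\gamma x_1x_1'.
\end{equation}

For a small $\kappa>0$ we now define
\begin{equation}\label{flow}
u(t)=U+\sum_{k\ge1}\bar a_k(t)\varphi_k,\qquad\bar a_k(t)=\kappa A_k\sin kt,
\end{equation}
where the numbers $A_k>0$ decrease strictly, and so fast that the series is smooth in space and time. This field solves \eqref{NS} with a $2\pi$-periodic force $f=f_0+O(\kappa)$.

The mean of $u$ is $U$, and its centered POD modes are $\varphi_1,\varphi_2,\dots$, in this order. If \eqref{orth} holds and $\kappa$ is small, its uncentered modes are $\varphi_0=U/\|U\|_0,\varphi_1,\varphi_2,\dots$. In both versions we keep the modes up to $\varphi_r$, $r\ge1$, and start from the exact value $u_r(0)=u(0)=U$.

\begin{theorem}\label{th:fail}
Assume \eqref{orr}, and let $u$ be the flow \eqref{flow} with $\kappa$ small enough.
\begin{itemize}
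\item[(i)] If $U$ is linearly exponentially stable, then $\{u\}$ is exponentially attracting.
\item[(ii)] For every $r\ge1$ there is $c_r>0$ such that the centered model satisfies
\[
\|u_r(t)-u(t)\|_0\ge c_re^{3\omega t/4},\qquad t\ge2\pi.
\]
\item[(iii)] If \eqref{orth} holds, then for every $r\ge1$ the uncentered model satisfies
\[
\sup_{t\ge0}\|u_r(t)-u(t)\|_0\ge\frac{\omega\|U\|_0}{16\gamma}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
Let $\mathcal L$ be the linearization of \eqref{NS} at $U$, and choose $\tau$ with $\|e^{-\tau\mathcal L}\|\le1/4$ on $H$. Let $e$ be the difference between another solution and $u$, with $\|e(t)\|_0\le1$. The two dimensional energy estimates give, with a constant depending on $\nu$ and $\tau$,
\[
\|e(t+\tau)-e^{-\tau\mathcal L}e(t)\|_0\le C(\kappa+\|e(t)\|_0)\|e(t)\|_0.
\]
So small differences are halved in time $\tau$, and (i) follows.

Let $e_k=(u_r-u,\varphi_k)$ for the retained modes, and $\gamma'=\gamma/\|U\|_0$. We subtract the equation for $u$ from \eqref{gal} and use \eqref{tri}. In the uncentered case we obtain
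\begin{align*}
\dot e_0&=-\nu\|\nabla\varphi_0\|_0^2e_0-\gamma'(2\bar a_1+e_1)e_1,\\
\dot e_1&=\omega e_1+\gamma'(\bar a_1+e_1)e_0-\sum_{k=2}^rq_ke_k+\sum_{k>r}q_k\bar a_k,\\
\dot e_k&=-\nu\|\nabla\varphi_k\|_0^2e_k-q_ke_1,\qquad2\le k\le r.
\end{align*}
In the centered case the same system holds with $e_0=0$ and without the first equation. All $e_k$ vanish at $t=0$. Define
\[
G(t)=\int_0^t\sum_{k>r}q_k\bar a_k=\kappa\sum_{k>r}\frac{q_kA_k}k(1-\cos kt),\qquad z=\Bigl(e_0^2+\sum_{k=2}^re_k^2\Bigr)^{1/2}.
\]
The function $G$ is nonnegative and does not vanish identically on $[0,2\pi]$.

In the uncentered case, suppose that (iii) fails, so that $\gamma'|e_1|\le\omega/16$ for all $t$. We take $\kappa$ so small that $2\gamma'|\bar a_1|\le\omega/16$. Then in both cases, for almost every $t$,
\[
\dot z\le\tfrac\omega4|e_1|,\qquad\dot e_1-\dot G\ge\omega e_1-\tfrac\omega4z.
\]
Let $W=e_1-G-z$. Since $|e_1|\le|W|+G+z$, we get
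\[
\dot W\ge\omega W-\tfrac\omega4|W|+\tfrac{3\omega}4G,\qquad W(0)=0.
\]
The comparison principle gives
\[
e_1(t)\ge W(t)\ge\frac{3\omega}4\int_0^te^{3\omega(t-t')/4}G(t')\,dt'.
\]
This proves (ii). In the uncentered case it contradicts the bound on $e_1$, which proves (iii).
\end{proof}

\begin{remark}
The modes are exactly solenoidal, so no choice of $\mu$, constant or adaptive, has any effect. If $kA_k$ decreases strictly, adding time derivatives to the snapshots does not change the modes. The threshold \eqref{orr} is sharp. If $\nu\|\nabla\phi\|_0^2+b(\phi,U,\phi)\ge c\|\nabla\phi\|_0^2$ on $V$, the same holds for flows near $U$, and the standard energy argument gives Galerkin error bounds that are uniform in time.
\end{remark}

\begin{remark}[A globally stable example]\label{rem:kol}
On $(\mathbb R/2\pi\mathbb Z)^2$ let $U=(\sin y,0)$. Let $\psi=(\partial_y\Psi,-\partial_x\Psi)$ with $\Psi=g(y)\cos(x+y)$ and $0\ne g\in C_c^\infty(-\pi/2,\pi/2)$. Then $b(\psi,U,\psi)=-\pi\int g^2\cos y\,dy<0$, so \eqref{orr} holds for all small $\nu$. Averaging in $x$ gives \eqref{orth}. Hence both models fail for every $r$.

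Nevertheless $u$ attracts every solution exponentially. We adapt Marchioro's argument \cite{Mar}. Let $A=-\Delta$, and split the difference $e$ between a solution and $u$ as $e'+e''$, with $e'$ in the first eigenspace of $A$ and $e''$ orthogonal to it. Polarizing the identity $b(v,v,Av)=0$ and using $AU=U$, we see that $b(U,e,\phi)+b(e,U,\phi)+b(e,e,\phi)=0$ for $\phi=(A-I)e$. Also $b(e',U,e')=0$, because $e'$ is a steady Euler flow. So $F=\|e\|_0^2+18\nu^{-2}((A-I)e,e)$ satisfies
\[
\tfrac12\dot F\le-\nu\|\nabla e\|_0^2+3\|e\|_0\|e''\|_0-9\nu^{-1}\|Ae''\|_0^2+C_\nu\kappa\|Ae\|_0^2\le-c_\nu F
\]
when $\kappa$ is small.
\end{remark}

\section{A least-squares stabilized POD method}\label{sec:ls}

Let $\Vr\subset V_h$ be any subspace, let $\theta\in(0,1]$, and let $u_r^0\in\Vr$. Given $u_r^m$ at the start of a window, we take any minimizer $v=(v^m,\dots,v^{m+N})\in(\Vr)^{N+1}$ of
\begin{equation}\label{LS}
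J(v)=\theta^2\|v^m-u_r^m\|_0^2+\|R(v)\|_*^2,
\end{equation}
and set $u_r^n=v^n$ for $m<n\le m+N$. Minimizers exist by \eqref{stab}. The residual is tested against all of $V_h$, and the first value $v^m$ is free. Apart from the space $\Vr$, the method uses no snapshots and no information on $\cU$.

We write
\[
\eps=\eps_r+\sqrt T\,\eps_h,\qquad\ein=\dist(u_r^0,\cA(0)),
\]
and begin with the estimates on one window. Suppose that
\begin{equation}\label{ind}
\|u_r^m-u(t_m)\|_0\le\delta\ \text{ for some }u\in\cU,\qquad\eps\le\theta\delta.
\end{equation}
Let $\hat v$ attain the minimum in \eqref{defect} for this $u$. Then
\begin{equation}\label{comp}
J(\hat v)^{1/2}\le\theta\delta+\eps_r\le2\theta\delta.
\end{equation}
From now on we use only the weaker fact that the computed sequence satisfies
\begin{equation}\label{adm}
J(v)^{1/2}\le3\theta\delta.
\end{equation}
Together with \eqref{cons}, it implies
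\begin{equation}\label{win}
\|v^m-u_r^m\|_0\le3\delta,\qquad\|v^m-s^m\|_0\le5\delta,\qquad\|R(v)-R(s)\|_*\le4\theta\delta.
\end{equation}
By \eqref{stab},
\begin{equation}\label{winY}
\|v-s\|_Y\le9C_T\delta.
\end{equation}

The constant $C_T$ is exponential in $T$, so \eqref{winY} cannot be iterated. But \eqref{win} treats its two errors differently. The initial error grows by a fixed factor, independent of $T$, and a long window lets the flow damp it. The residual is amplified by $C_T$, but it carries the factor $\theta$, which is chosen after $T$.

\subsection{Exponentially attracting sets}

\begin{theorem}\label{th:exp}
Let $d\in\{2,3\}$, and let $\cU$ satisfy (H1) and be exponentially attracting. There is $T_0$, and for each $T\ge T_0$ there is $\theta_0>0$, such that for each $\theta\in(0,\theta_0]$ there are $C,h_0,\bar\eps>0$ with the following property. Let $h,\dt\le h_0$, and let $\Vr\subset V_h$ and $u_r^0\in\Vr$ satisfy $\ein+\eps\le\bar\eps$. Then for every $i\ge0$ there is $u_i\in\cU$ such that the sequence $v$ computed on the $i$-th window satisfies
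\begin{equation}\label{mainY}
\|v-u_i\|_Y\le C(2^{-i}\ein+\eps).
\end{equation}
In particular, for all $n\ge0$,
\begin{equation}\label{main}
\dist(u_r^n,\cA(t_n))\le C\bigl(2^{-t_n/T}\ein+\eps_r+h^l+\dt\bigr).
\end{equation}
If $d=2$, then $T_0$, $\theta_0$ and $C$ depend on the flow only through $M_0$, $K$ and $\alpha$, and not otherwise on $\nu$. In that case one can take $\bar\eps=c\min(\nu,\rho_0)$.
\end{theorem}

\begin{proof}
With $C_*$ from Lemma~\ref{le:att}, we choose $T_0\ge1$, $\sigma$ and $\theta_0$ so that
\[
5C_*Ke^{-\alpha(T_0-1)}\le\tfrac18,\qquad5C_*\sigma\le\tfrac18,\qquad(4C_T+C_*)\theta_0\le\tfrac14.
\]
Let $h_0$ be given by Lemma~\ref{le:att} for $T$ and $\sigma$. We claim that \eqref{ind}, with $\delta$ small enough, implies
\begin{equation}\label{contr}
\dist(u_r^{m+N},\cA(t_{m+N}))\le\delta/2.
\end{equation}

Let first $d=2$, and assume $5\delta\le\rho_0$ and $9C_T\delta\le c_0\nu$. Let $w$ be a sequence in $V_h$ with $w^m=v^m$ and $R(w)=R(s)$. By \eqref{winY} we may use $v$ as the base flow in Lemma~\ref{le:en}. With \eqref{win} this gives $\|w-v\|_Y\le4C_T\theta\delta$. Lemma~\ref{le:att} applies to $w$, with $5\delta$ in place of $\delta$. Since $\eps_h\le\theta\delta$,
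\[
\dist(v^{m+N},\cA(t_{m+N}))\le4C_T\theta\delta+C_*\bigl(5Ke^{-\alpha(T-1)}+5\sigma+\theta\bigr)\delta\le\delta/2.
\]
If $d=3$, we also require $\theta_0\le h_0$, and we assume $5\delta\le\min(\rho_0,h_0)$. By \eqref{win}, Lemma~\ref{le:att} then applies to $v$ itself and gives the same bound without its first term. This proves \eqref{contr}.

Put $\delta_i=\max(2^{-i}\ein,\eps/\theta)$, and choose $\bar\eps$ so that $\bar\eps/\theta$ satisfies the smallness conditions on $\delta$ above. We have $\delta_i/2\le\delta_{i+1}\le\delta_i\le\bar\eps/\theta$. By induction, \eqref{ind} holds on the $i$-th window with $\delta=\delta_i$ and some $u=u_i$. Now \eqref{mainY} follows from \eqref{winY} and \eqref{cons}, and it implies \eqref{main}.
\end{proof}

\begin{remark}
If $\cU=\{u\}$, then \eqref{main} bounds $\|u_r^n-u(t_n)\|_0$ for all $n$. This applies to the flow of Remark~\ref{rem:kol}. By Lemma~\ref{le:def}(i), the method converges uniformly in time on the images under $\Pi_h$ of the same spaces on which the Galerkin method fails. If the dynamics in $\cA$ is chaotic, no approximation can follow one prescribed solution forever. In that case \eqref{mainY} says that the ROM is uniformly close to a chain of true solutions in $\cA$, whose jumps are of size $C(2^{-i}\ein+\eps)$.
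\end{remark}

\begin{remark}[Pressure]
Let $\mathcal W^r\subset Q_h$ be a reduced pressure space and $\mathcal S^r\subset X_h$ its space of supremizers. This pair inherits the finite element inf-sup constant \cite{KS}. On the $i$-th window define $\bar p_r\in\mathcal W^r$ by
\[
(\bar p_r,\nabla\cdot\zeta)=\frac1N\sum_{n=m+1}^{m+N}\langle R^n(v),\zeta\rangle,\qquad\zeta\in\mathcal S^r.
\]
Let $\bar p$ be the same average of the pressure of $u_i$, and let $e=v-s$. The time differences telescope, and $|b(e,e,\zeta)|\le C\|\nabla e\|_0^2\|\nabla\zeta\|_0$. So the average of $\langle R^n(v)-R^n(s),\zeta\rangle$ is at most $C(\|e\|_Y+\nu^{-1}\|e\|_Y^2)\|\nabla\zeta\|_0$. By \eqref{consid}, \eqref{winY} and the inf-sup condition, for all $i$,
\[
\|\bar p_r-\bar p\|_0\le C\bigl(2^{-i}\ein+\eps+\dist(\bar p,\mathcal W^r)\bigr).
\]
For $d=2$ this constant is also free of $\nu$, because $\|e\|_Y\le\nu$.
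\end{remark}

\subsection{A linear version of the method}

The functional \eqref{LS} is not convex. In two dimensions it can be replaced by a quadratic one. On each window we first run the grad-div Galerkin ROM of \cite{NR}. That is, we compute a sequence $g$ in $\Vr$ with $g^m=u_r^m$ and $R^n(g)=0$ on $\Vr$. We then linearize the residual at $g$,
\[
\langle R_g^n(v),\phi\rangle=\langle R^n(v),\phi\rangle-b(v^n-g^n,v^n-g^n,\phi),
\]
and let $v$ minimize
\begin{equation}\label{GN}
J_g(v)=\theta^2\|v^m-u_r^m\|_0^2+\|R_g(v)\|_*^2.
\end{equation}
Since $R_g$ is affine in $v$, this is a linear least-squares problem.

\begin{theorem}\label{th:lin}
Let $d=2$ and $\ell_h=(1+|\log h|)^{1/2}$. Theorem~\ref{th:exp} holds for the method \eqref{GN}, provided that $\ell_h(\ein+\eps)\le c\min(\nu,\rho_0)$.
\end{theorem}

\begin{proof}
It is enough to show that \eqref{ind} implies \eqref{adm} when $\ell_h\delta\le c\nu$. The discrete Sobolev inequality $\|\phi\|_{L^\infty}\le C\ell_h\|\nabla\phi\|_0$ on $X_h$ \cite[Section~4.9]{BS} gives $|b(z,z,\phi)|\le C\ell_h\nu^{-1}\|z\|_0\|z\|_a\|\phi\|_a$. Hence, for every sequence $w$,
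\begin{equation}\label{quad}
|J_g(w)^{1/2}-J(w)^{1/2}|\le C\ell_h\nu^{-1}\|w-g\|_Y^2.
\end{equation}

By \eqref{stab}, $\|\hat v-s\|_Y\le2C_T\delta$, so $\hat v$ is an admissible base flow in Lemma~\ref{le:en}. The sequence $z=g-\hat v$ lies in $\Vr$, where $R(g)$ vanishes. So it satisfies \eqref{test} with base flow $\hat v$ and $G=-R(\hat v)$. Thus $\|g-\hat v\|_Y\le3C_T\delta$, and $g$ is also an admissible base flow. By \eqref{comp} and \eqref{quad},
\[
J_g(v)^{1/2}\le J_g(\hat v)^{1/2}\le2\theta\delta+C\ell_h\nu^{-1}\delta^2\le\tfrac52\theta\delta.
\]
In the same way, $z=v-g$ satisfies \eqref{test} with base flow $g$ and $G=R_g(v)$. Hence $\|v-g\|_Y\le5C_T\delta$, and a second use of \eqref{quad} gives \eqref{adm}.
\end{proof}

\begin{remark}
If $f$ is a combination of a few fixed fields, then $R^n(v)$ is a combination of $O(r^2)$ fixed functionals. Their Gram matrix in the dual norm is computed offline, with $O(r^2)$ Stokes-type solves that share one matrix. The normal equations of \eqref{GN} are block tridiagonal with $r\times r$ blocks. The correction costs $O(r^4)$ operations per time step, independently of $h$.
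\end{remark}

\subsection{General attractors}

We return to the method \eqref{LS} and assume no rate of attraction.

\begin{theorem}\label{th:gen}
Let $d=2$ and assume (H1) and (H2). For every $\rho>0$ there are $T\ge1$, $\theta$, $h_0$ and $\bar\eps>0$ such that, if $h,\dt\le h_0$ and $\ein+\eps\le\bar\eps$, then
\begin{equation}\label{gen1}
\dist(u_r^n,\cA(t_n))\le\rho\qquad\text{for all }n\ge0.
\end{equation}
Moreover, let $n\ge0$ and let $u\in\cU$ satisfy $\|u_r^n-u(t_n)\|_0\le\rho$. Then
\begin{equation}\label{gen2}
\|u_r^{n+j}-u(t_{n+j})\|_0\le C(\tau)\rho\qquad\text{for }0\le t_j\le\tau,
\end{equation}
where $C(\tau)$ does not depend on $n$, $\rho$, $T$ or $\theta$.
\end{theorem}

\begin{proof}
We choose, in this order:
\begin{itemize}
\item $\delta\le\rho_0/5$ with $C_*\beta(5\delta,0)+\delta\le\rho$;
\item $T\ge1$ with $C_*\beta(5\delta,T-1)\le\delta/2$;
\item $\sigma=1/(20C_*)$, and $h_0$ from Lemma~\ref{le:att};
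\item $\theta=h_0$ and $\bar\eps=\theta\delta$.
\end{itemize}
Then \eqref{ind} holds on the first window. Whenever it holds, \eqref{win} allows us to apply Lemma~\ref{le:att} to $v$, with $5\delta$ in place of $\delta$. Since $\eps_h\le\theta\delta\le\sigma\delta$, we get
\[
\dist(v^n,\cA(t_n))\le C_*\beta\bigl(5\delta,(t_n-t_m-1)_+\bigr)+\delta/2.
\]
This is at most $\rho$ on the whole window and at most $\delta$ at its end. So \eqref{ind} holds on the next window, and \eqref{gen1} follows by induction.

The ends of the windows cut $[t_n,t_{n+j}]$ into at most $\tau+2$ pieces. On each piece, $\|R(v)-R(s)\|_*\le4\rho$ by \eqref{adm} and \eqref{cons}. At each cut the jump is at most $3\rho$ by \eqref{win}. Applying \eqref{stab} with the constant $C_\tau$ to each piece gives \eqref{gen2}.
\end{proof}

For convergent discretizations, the stability of attractors and of statistics is classical \cite{HLR,Wang}. The difference here is that the spaces $\Vr$ need to approximate only the attractor, and not a neighborhood of it. Section~\ref{sec:fail} shows that this is not enough for the Galerkin method.

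\begin{corollary}\label{co:stat}
Let $d=2$, let $f$ be steady, and let $\cA$ be an invariant set satisfying (H1) and (H2). Consider a sequence of reduced solutions given by Theorem~\ref{th:gen} with $\rho=\rho_k\to0$. Let $\pi_k$ be the empirical measure of the first $n_k$ values of the $k$-th solution, where $n_k\dt_k\to\infty$. Then $(\pi_k)$ is relatively compact for the weak convergence of probability measures on $L^2$. Every limit is an invariant measure of \eqref{NS} supported in $\cA$.
\end{corollary}

\begin{proof}
We replace each $u_r^n$ by a nearest point $x^n\in\cA$. By \eqref{gen1}, this changes the integral of a Lipschitz function by $O(\rho_k)$. The new measures live on the compact set $\cA$, which gives compactness and the claim on the support.

Let $S(\tau)$ be the solution operator and $j=\lfloor\tau/\dt_k\rfloor$. By \eqref{gen1}, \eqref{gen2} and \eqref{cons}, $\|x^{n+j}-S(\tau)x^n\|_0\le C(\tau)\rho_k$. For a Lipschitz function $\Phi$ on $\cA$ it follows that
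\[
\Bigl|\frac1{n_k}\sum_{n<n_k}\bigl(\Phi(S(\tau)x^n)-\Phi(x^n)\bigr)\Bigr|\le C(\tau,\Phi)\Bigl(\rho_k+\frac1{n_k\dt_k}\Bigr)\to0.
\]
Since $S(\tau)$ is continuous on $\cA$, every limit is invariant.
\end{proof}

\section{Prediction of periodic flows}\label{sec:per}

Let $u^*$ be a nonconstant solution of minimal period $T_p$, with orbit $\Gamma$. We consider two cases.
\begin{itemize}
\item In the \emph{forced} case, $f$ is $T_p$-periodic, $T_p/\dt$ is an integer, and $\cU=\{u^*\}$.
\item In the \emph{autonomous} case, $f$ is steady and $\cU$ consists of the time translates of $u^*$.
\end{itemize}
We assume that $\cU$ satisfies (H1) and is exponentially attracting, and we take $T$ and $\theta$ as in Theorem~\ref{th:exp}. The training run starts with $\|u_h^0-u^*(0)\|_0\le\eps_h$ and stops at a time $t_M\in[T_p+T,T_p+T+1]$. Let $\Vr$ be its POD space, let $u_r^0=P_ru_h^0$, and put
\[
\eps_*=\Lambda_r^{1/2}+h^l+\dt.
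\]

\begin{theorem}\label{th:per}
Let $\eps_*$ be small enough. In the forced case,
\[
\sup_{n\ge0}\|u_r^n-u^*(t_n)\|_0\le C\eps_*.
\]
In the autonomous case, for all $n\ge1$,
\begin{equation}\label{per1}
\dist(u_r^n,\Gamma)\le C\eps_*,\qquad\|u_r^n-u^*(t_n)\|_0\le C(1+t_n)\eps_*.
\end{equation}
Moreover, if $\Phi$ is Lipschitz on bounded subsets of $L^2$, then
\begin{equation}\label{per2}
\Bigl|\frac1n\sum_{j=1}^n\Phi(u_r^j)-\frac1{T_p}\int_0^{T_p}\Phi(u^*(t))\,dt\Bigr|\le C_\Phi\Bigl(\eps_*+\frac1{t_n}\Bigr).
\end{equation}
If $d=2$, the constants depend on the flow only through $M_0$, $K$, $\alpha$, $T_p$ and the constant $C_\Gamma$ in \eqref{arc}. In that case the bounds also hold for the linear method \eqref{GN} when $\ell_h\eps_*$ is small.
\end{theorem}

\begin{proof}
By \eqref{stab} and \eqref{cons}, $\|u_h^j-u^*(t_j)\|_0\le C\eps_h$ for $j\le M$. Hence the run is $\varrho$-dense with $\varrho=C\eps_h$. In the forced case we take $j\equiv m$ modulo $T_p/\dt$. In the autonomous case $u(t_m)=u^*(t)$ for some $t\in[0,T_p)$, and we take $j=\lfloor t/\dt\rfloor$. Lemma~\ref{le:def}(ii) and \eqref{tail} give $\ein+\eps\le C\eps_*$. Theorem~\ref{th:exp}, or Theorem~\ref{th:lin}, now gives the forced case and the first bound in \eqref{per1}.

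In the autonomous case, uniqueness shows that $u^*$ is injective modulo $T_p$ and that $\partial_tu^*$ never vanishes. So $\Gamma$ is an embedded $C^1$ curve, and
\begin{equation}\label{arc}
\dist(t-t',T_p\mathbb Z)\le C_\Gamma\|u^*(t)-u^*(t')\|_0.
\end{equation}
Write $u_i=u^*(\cdot+\vartheta_i)$ in \eqref{mainY}. At the end of the $i$-th window, $u_r$ is within $C\eps_*$ of both $u_i$ and $u_{i+1}$. By \eqref{arc} we can choose the phases so that $|\vartheta_0|\le C\eps_*$ and $|\vartheta_{i+1}-\vartheta_i|\le C\eps_*$. This gives the second bound in \eqref{per1}.

Let $\bar\Phi$ be the mean of $\Phi(u^*)$, and let $\Psi$ be a primitive of $\Phi(u^*)-\bar\Phi$. It is periodic and Lipschitz. On the $i$-th window,
\[
\sum_{j=m+1}^{m+N}\dt\bigl(\Phi(u_r^j)-\bar\Phi\bigr)=\Psi(t_{m+N}+\vartheta_i)-\Psi(t_m+\vartheta_i)+O(\eps_*).
\]
When we sum over the windows, the terms in $\Psi$ telescope up to an error $O(\eps_*)$ per window. The end terms and the last incomplete window contribute $O(1)$. Dividing by $t_n$ gives \eqref{per2}.
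\end{proof}

\section{Conclusions}\label{sec:con}

A stable flow and an accurate POD space do not make a Galerkin model accurate for long times. Beyond the energy stability limit the model can fail for every number of modes. The same spaces are sufficient once the residual is minimized over windows that are long compared with the relaxation time of the flow, with a weak coupling between windows. For stable periodic flows the resulting bound has the form of the known finite time bounds, but it holds for all times. For general attractors in two dimensions, the method stays near the attractor and its statistics converge to invariant measures.

The results have several limits. The constants $K$ and $\alpha$, on which the choice of $T$ and $\theta$ rests, will in general depend on $\nu$. The mesh threshold $h_0$ comes from a compactness argument and is not explicit. Theorem~\ref{th:gen} gives no rate and requires a nonconvex minimization, at least up to the level \eqref{adm}. When there are several invariant measures, Corollary~\ref{co:stat} does not say which one is selected. The counterexample uses a time periodic force, and we do not have one with a steady force. Inflow and outflow conditions are not covered, and we have not tested the method numerically.

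\end{document}
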